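\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathfrak T}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bA}{\mathbb A}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\hR}{\hat R}
\newcommand{\tX}{\tilde X}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Toeplitz algebras of orders]{Equilibrium states on Toeplitz algebras associated with orders in semisimple algebras}
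\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the KMS-states and the ground states on the Toeplitz algebra of the $ax+b$-semigroup over an arbitrary order in a semisimple $\Qz$-algebra, with or without congruence conditions. This extends theorems of Cuntz, Deninger and Laca and of Bruce on rings of algebraic integers.

For noncommutative orders the set of possible inverse temperatures has gaps, which we compute from the local indices of the algebra. For each possible $\beta\le2$ there are finitely many extremal KMS-states, all of type III$_1$, and we count them. There is just one for commutative orders and for maximal orders, but not in general. For $\beta>2$ the simplex splits over the class set. The hypothesis of semisimplicity cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an order in a finite-dimensional semisimple $\Qz$-algebra $A$, and let $R^\times$ be its semigroup of non-zero-divisors. Examples are orders in number fields, $M_d(\Zz)$, quaternion orders and integral group rings of finite groups. The left regular representation of $R\rtimes R^\times$ generates a C*-algebra $\T[R]$, on which the norm $N(a)=|R/aR|$ defines a one-parameter automorphism group.

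Cuntz, Deninger and Laca \cite{CDL}, building on \cite{LR}, found the KMS-structure of this system when $R$ is the ring of integers of a number field. There is no $\beta$-KMS state for $\beta<1$ and exactly one for $1\le\beta\le2$. For $\beta>2$ the states correspond to traces on a direct sum of group C*-algebras indexed by the class group. Neshveyev \cite{Nes} gave a groupoid proof. Bruce \cite{Bru} extended the result to congruence monoids in such rings and proved that the states with $\beta\le2$ have type III$_1$.

In all of this work the order is commutative and maximal. We remove both assumptions, and we allow congruence conditions throughout, so that the phase transition theorem of \cite{Bru} is a special case. Write the simple factors of the $p$-adic completions of $A$ as $M_{m_v}(D_v)$, with $D_v$ a division algebra. We show in Theorems \ref{high} and \ref{low} that a $\beta$-KMS state on $\T[R]$ exists if and only if
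\begin{equation}\label{star}
(\beta-1)m_v\in\{0,1,\dots,m_v-1\}\cup(m_v-1,\infty)\qquad\text{for all }v.
\end{equation}
If this holds and $\beta\le2$, the extremal states are labeled by a finite set of isomorphism classes of local $R$-lattices, and each has type III$_1$. There is exactly one if $R$ is commutative or maximal. On the other hand, for an Eichler order of level $n$ in $M_2(\Qz)$ the number of extremal states at $\beta=3/2$ is the number of divisors of $n$. For $\beta>2$ we obtain the traces on a sum of reduced group C*-algebras, indexed by the classes of locally principal right ideals. The ground states are found in section \ref{sgs}.

The main difficulty is the range $\beta\le2$. Ideals do not factor uniquely, the ideal classes do not form a group, and at the isolated temperatures the states live on singular matrices. We show that a measure which is scaled by $A^*$ is automatically scaled by the whole idele group. This rests on a positivity property of Euler factors (Lemma \ref{pos}) and on Theorem \ref{hecke}, which takes the place of the asymptotics of partial $\zeta$-functions in \cite[Theorem 6.6]{CDL}. Its proof, given in the appendix, is a lattice point count and needs no Eichler condition.

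Several ingredients are borrowed. The reduction to measures follows \cite{LN,Nes}. Hecke operators were brought to bear on such uniqueness questions by Laca, Larsen and Neshveyev \cite{LLN}, for the Connes--Marcolli system. For its $\mathrm{GL}_n$-version Shen \cite{She} found gaps of the shape \eqref{star}, and he constructed, without classifying them, states at the isolated values. The use of pairs of primes to obtain type III$_1$ is familiar from \cite{NesvN,Bru}. The low temperature results are of the form predicted by the general theories in \cite{NS,LNY,LLN2}. Toeplitz algebras of non-maximal orders in number fields were studied in \cite{LS}, and groupoids of rings of finite rank in \cite{BL}. We know of no earlier classification in the range $\beta\le2$ for a non-maximal or a noncommutative order.

One might hope for the same picture over every ring of finite rank. Section \ref{snil} shows that it fails for every commutative one that is not reduced. We do not classify the states when $A$ is not semisimple. Nor do we list the traces occurring for $\beta>2$; already for number fields this leads to the generalized Furstenberg conjecture \cite{LW}.

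\section{The Toeplitz algebra and its commutative subalgebra}\label{sT}

In this section $R$ is any unital ring whose additive group is free abelian of finite rank. Let $A=\Qz\otimes R$, let $A_\Rz=\Rz\otimes R$, and let $Z$ be the centre of $R$. For a maximal ideal $\p$ of $Z$, let $R_\p$ be the $\p$-adic completion of $R$ and $A_\p=\Qz\otimes R_\p$.

Fix an ideal $\m$ of finite index in $Z$ and a subgroup $\Delta$ of $(R/\m R)^*\times\pi_0(A_\Rz^*)$. Let $H$ be the preimage of $\Delta$ in $\prod_{\p\supset\m}R_\p^*\times A_\Rz^*$, and put
\[
\Gamma=A^*\cap H,\qquad M=R\cap\Gamma,\qquad B=\{b\in A\mid b\in R_\p\text{ for all }\p\supset\m\}.
\]
If $\m=Z$ and $\Delta$ is the full group, then $M=R^\times$, $\Gamma=A^*$ and $B=A$. For rings of algebraic integers the $M$ are the congruence monoids of \cite{Bru}.

\begin{definition}
$\T$ is the C*-algebra generated by the isometries $V_{(b,a)}$ of the left regular representation on $\ell^2(R\rtimes M)$. It carries the automorphisms $\sigma_t(V_{(b,a)})=|R/aR|^{it}V_{(b,a)}$, $t\in\Rz$.
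\end{definition}

Let $\cP$ be the set of $\p$ not containing $\m$. Let $\hR=\prod_{\p\in\cP}R_\p$, let $\bA$ be the corresponding restricted product of the $A_\p$, and let $G=\bA^*$. For $g\in G$, left multiplication by $g$ scales Haar measure on $\bA$ by a factor which we denote $N(g)^{-1}$. Then $R=B\cap\hR$, $M=\Gamma\cap\hR$, and $N(a)=|R/aR|$ for $a\in M$.

\begin{lemma}\label{dense}
$\Gamma$ and $B$ are dense in $\bA$. For every compact $C\subset\bA$ there is a central $z\in M$ with $zC\subset\hR$.
\end{lemma}

\begin{proof}
The algebra $A$ is dense in its ring of finite adeles. So the set of elements of $A$ that lie in a given non-empty open subset of $\bA$, and in $1+\m R_\p$ for all $\p\supset\m$, contains a coset of a lattice in $A_\Rz$. This coset meets the identity component of $A_\Rz^*$, which is an open cone. The points of intersection are in $\Gamma\subset B$. Applied to $Z$, the same argument gives central elements of $M$ arbitrarily close to $0$ in $\hR$.
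\end{proof}

The group $\cG=B\rtimes\Gamma$ is dense in $\bA^2$ and acts on it by $(b,g)(r,a)=(b+gr,ga)$. Let $\tO$ be the spectrum of the C*-subalgebra of $C_0(\bA^2)$ generated by the characteristic functions of the sets $x\hR^2$, $x\in\cG$. Let $\omega:\bA^2\to\tO$ be the quotient map and $\Omega=\omega(\hR^2)$. For $a\in\bA$ put
\[
a^\sharp=\{h\in\bA\mid ha\in\hR\}.
\]

\begin{proposition}\label{model}
We have $\T\cong1_\Omega\,(C_0(\tO)\rtimes_r\cG)\,1_\Omega$. Moreover, $\omega(r,a)=\omega(r',a')$ if and only if $a^\sharp=a'^\sharp$ and $a^\sharp(r-r')\subset\hR$.
\end{proposition}

\begin{proof}
The first part is the usual dilation argument, cf.\ \cite{Li}. Let $P=R\rtimes M=\cG\cap\hR^2$. Restriction to $\cG$ identifies $C_0(\tO)$ with the subalgebra of $\ell^\infty(\cG)$ generated by the $1_{xP}$. Hence the reduced crossed product acts faithfully on $\ell^2(\cG)$. Denote its canonical unitaries by $u_x$. The corner is generated by the operators $T_x=1_Pu_x1_P$, since $1_P1_{xP}=T_xT_x^*$. By Lemma \ref{dense} we can write $x=y^{-1}y'$ with $y,y'\in P$, and then $T_x=V_y^*V_{y'}$.

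The point $\omega(r,a)$ records the set of $(c,h)\in\cG$ with $c+hr\in\hR$ and $ha\in\hR$. These conditions define a clopen subset of $\bA^2$, which is determined by its intersection with $\cG$. Comparing two such subsets gives the second assertion.
\end{proof}

Thus $\T$ is the reduced C*-algebra of the groupoid $\cG|_\Omega$ of pairs $(x,w)$ with $w,xw\in\Omega$, and $\sigma$ comes from the cocycle $\log N$. Let $\mathcal E:\T\to C(\Omega)$ be the canonical expectation.

In the same way, $\tX=\{a^\sharp\mid a\in\bA\}$ is the spectrum of the algebra generated by the functions $1_{g\hR}$, $g\in\Gamma$. The quotient map $\bA\to\tX$ is proper, and we let $X$ be the image of $\hR$. The whole group $G$ acts on $\tX$, by $g\cdot a^\sharp=(ga)^\sharp=a^\sharp g^{-1}$. The space $\tX$ is the restricted product of local spaces $\tX_\p$ with respect to subsets $X_\p$. The points with $a\in G$ form a copy of $G/\hR^*$.

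We use the following theorem of Neshveyev \cite[Theorem 1.3, Corollaries 1.2 and 1.4]{Nes} on the full C*-algebra of $\cG|_\Omega$. The restriction of a $\beta$-KMS state to $C(\Omega)$ is a probability measure $\mu$ with
\begin{equation}\label{scal}
\mu((b,g)E)=N(g)^{-\beta}\mu(E)\qquad\text{whenever }E,\ (b,g)E\subset\Omega .
\end{equation}
For each such $\mu$ the state $\mu\circ\mathcal E$ is $\beta$-KMS. It is the only one extending $\mu$ if almost all stabilizers are trivial. If $\mu$ is carried by countably many orbits whose stabilizers lie in $\ker N$, then its KMS extensions correspond to the choices of one tracial state on the full C*-algebra of the stabilizer for each orbit of positive measure.

From now on $s=\beta-1$. A measure $\nu$ on $\tX$ is called \emph{$\Gamma$-conformal} if $\nu(X)=1$ and $\nu(gE)=N(g)^{-s}\nu(E)$ for all $g\in\Gamma$ and Borel $E$. It is \emph{$G$-conformal} if this holds for all $g\in G$.

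\begin{lemma}\label{munu}
The probability measures satisfying \eqref{scal} correspond affinely and bijectively to the $\Gamma$-conformal measures $\nu$. Namely, $\mu$ is the image of $dr\times\nu$ under $\hR\times X\to\Omega$, where $dr$ is Haar measure.
\end{lemma}

\begin{proof}
A measure satisfying \eqref{scal} is invariant under translation by $R$, hence by $\hR$. As $\hR$ is transitive on the fibres of $\Omega\to X$, the measure $\mu$ is the image of $dr\times\nu$, where $\nu$ is its projection to $X$. Let $a\in M$ and $E\subset X$, and let $E'\subset\Omega$ be the preimage of $E$. The preimage of $aE$ is the disjoint union of the sets $(b,a)E'$, $b\in R/aR$. So $\nu(aE)=N(a)^{1-\beta}\nu(E)$. By Lemma \ref{dense}, $\nu$ has a unique $\Gamma$-conformal extension to $\tX$. Conversely, for $\Gamma$-conformal $\nu$ the element $(b,g)$ scales $dr\times\nu$ on $\bA\times\tX$ by $N(g)^{-1-s}$.
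\end{proof}

Since $\cG$ need not be amenable, we also need the following fact, cf.\ \cite{CN}.

\begin{lemma}\label{finite}
Let $W\subset\Omega$ be finite. Restriction of functions to $\cG|_W$ identifies the states of $C^*_r(\cG|_W)$ with the states of $\T$ whose measure on $\Omega$ is carried by $W$.
\end{lemma}

\begin{proof}
Compressing the regular representations at the points of $W$ extends restriction to a unital completely positive map $\T\to C_r^*(\cG|_W)$. Conversely, by the Cauchy--Schwarz inequality a state carried by $W$ descends to a unital functional on $C_c(\cG|_W)$. We show that this functional is contractive.

Let $x_1w,\dots,x_kw$ be the points of $W$ in one orbit, and let $\cG_w$ be the stabilizer of $w$. The corresponding summand of $C_r^*(\cG|_W)$ is $M_k(C_r^*(\cG_w))$. A matrix $(c_{ij})$ over $\mathbb C[\cG_w]$ lifts to $\sum u_{x_i}ec_{ij}eu_{x_j}^*$, where $e$ is the characteristic function of a small compact open neighbourhood of $w$. The projections $u_{x_i}eu_{x_i}^*$ can be taken orthogonal, also for different orbits. Then the norm of the lift is at most the reduced norm of the given element.
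\end{proof}

\section{Measures scaled by the idele group}\label{sG}

In sections \ref{sG} to \ref{sgs} we assume that $A$ is semisimple. For $\p\in\cP$ write $A_\p=\prod_{v\mid\p}M_{m_v}(D_v)$. Condition \eqref{star} is understood to refer to these $v$.

\begin{definition}\label{count}
Let $1\le\beta\le2$. Consider the left ideals $\fa\subset A_\p$ whose $v$-component has length $\lceil sm_v\rceil$ for each $v\mid\p$. Let $n_\p(\beta)$ be the number of isomorphism classes among the left $R_\p$-modules $R_\p\cap\fa$. Put $n(\beta)=\prod_{\p\in\cP}n_\p(\beta)$.
\end{definition}

If $R_\p$ is maximal, an $R_\p$-lattice is determined up to isomorphism by its rational span \cite[\S18]{Rei}. Hence $n_\p(\beta)=1$ for almost all $\p$. The next proof shows that every $n_\p(\beta)$ is finite.

\begin{proposition}\label{Gconf}
A $G$-conformal measure exists if and only if \eqref{star} holds. In that case, for $s\le1$, these measures form a simplex with $n(\beta)$ extreme points, each of which is a product measure over $\cP$. For $s>1$ there is only one, and it is carried by $G/\hR^*$.
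\end{proposition}

\begin{proof}
Let $S\subset\cP$ be finite, and use a subscript $S$ for products over $S$. We first describe the $G_S$-orbits in $\tX_S$. For $a\in A_S$ put $\fa=A_Sa$ and $I=R_S\cap\fa$. The left annihilator of $a$ is $\bigcap_{k\ge1}ka^\sharp$, and $h\mapsto ha$ maps $a^\sharp$ onto $I$. Hence $a^\sharp=a'^\sharp$ exactly when some module isomorphism $\fa\to\fa'$ takes $a$ to $a'$ and $I$ onto $I'$.

The group $G_S$ is transitive on the set $\Gen(\fa)$ of generators of $\fa$. So the orbits correspond to the isomorphism classes of the modules $I$, and the orbit of $a^\sharp$ is $\Gen(\fa)/\Aut(I)$. There are only finitely many orbits. Indeed, the left ideals of given lengths form a compact homogeneous space for right multiplication by $G_S$, on which the open subgroup $R_S^*$ has finitely many orbits.

Averaging over the compact group $\Aut(I)$ lifts a conformal measure on the orbit to a conformal measure on $\Gen(\fa)$ that is finite on bounded sets. Now $\Gen(\fa)$ is a homogeneous space, open and of full Haar measure in $\fa$. So the lift has a continuous density with respect to Haar measure, and it is unique up to a scalar. Conversely, any such measure on $\Gen(\fa)$ can be pushed to the orbit.

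Existence can be decided for each $v$ separately. Let $m=m_v$, let $k$ be the length of the $v$-component of $\fa$, and let $\delta(g)$ be the factor by which $g$ scales Haar measure on $D_v^m$. The density $f$ must satisfy
\[
f(ga)=\delta(g)^{sm-k}f(a).
\]
If $k<m$, then $\delta$ is non-trivial on the stabilizer of $a$, so the condition is $sm=k$. If $k=m$, then $f=\delta^{sm-m}$. Let $\cO_v$ be the maximal order of $D_v$ and $Q$ the cardinality of its residue field. By Hermite normal form, the integral of $f$ over $M_m(\cO_v)$ is a constant times
\begin{equation}\label{hey}
\sum_{L\subset\cO_v^m}[\cO_v^m:L]^{-sm}=\prod_{j=0}^{m-1}\sum_{l\ge0}Q^{l(j-sm)},
\end{equation}
where $L$ runs over the sublattices. This is finite exactly when $sm>m-1$. Thus an orbit carries a conformal measure if and only if \eqref{star} holds at the places over $S$ and $k=\min(m_v,\lceil sm_v\rceil)$ for each of them. The measure is then a product over $S$.

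If $\nu$ is $G$-conformal, then $E\mapsto\nu(E\times\prod_{\p\notin S}X_\p)$ is $G_S$-conformal. This proves that \eqref{star} is necessary. For almost all $\p$ there is only one possible orbit. After conditioning on the orbits at the remaining primes, all marginals of $\nu$ are therefore determined, and $\nu$ is a product. Conversely, every restricted product of normalized local conformal measures is $G$-conformal.

For $s>1$ only the orbit with $\fa=A_\p$ occurs. By \eqref{hey} the sum $\sum N(a)^{-s}$ over $(G\cap\hR)/\hR^*$ converges. So the unique measure is the one giving $a\hR^*$ mass proportional to $N(a)^{-s}$.
\end{proof}

\section{KMS-states for $\beta\le2$}\label{shigh}

Write $A=\prod A_i$, with $A_i$ simple of degree $d_i$ over its centre $K_i$, and $G=\prod G_i$ accordingly. Almost every $\p\in\cP$ is \emph{good}. By this we mean that the completion $\cO$ of $Z$ at $\p$ is the valuation ring of a completion of one $K_i$, and that $R_\p\cong M_{d_i}(\cO)$. We write $q=q_\p=|Z/\p|$.

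We need two facts about the full idele group $\mathbb I$ of $A$ \cite[\S5]{Bor}. Class numbers are finite. Moreover, the quotient of $\mathbb I$ by $A^*$ and by the positive real scalars in each factor has a right invariant probability measure. Weak approximation gives $\Gamma\backslash G=A^*\backslash\mathbb I/H$. Hence $\Gamma\backslash G/U$ is finite for each compact open subgroup $U$, and we have a right $G$-invariant normalized integral $\int F\,dg$ for left $\Gamma$-invariant functions on $G$. It is faithful on continuous functions, and we denote the associated inner product by $\langle\cdot,\cdot\rangle$.

Fix a compact open set $C\subset\tX$. There is a finite set $S_0$, containing the primes that are not good, such that $C=C_0\times\prod_{\p\notin S_0}X_\p$. The set $C$ is invariant under a compact open subgroup $U=\prod U_i$ whose factor at each $\p\notin S_0$ is $R_\p^*$. Put $Y=\Gamma\backslash G/U$. Fix also $i$, write $d=d_i$, and let $\cQ$ be the set of primes outside $S_0$ that belong to $A_i$.

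For $\p\in\cQ$, the cosets $hR_\p^*$ in $R_\p\cap A_\p^*$ correspond to the sublattices $h\cO^d\subset\cO^d$. If the colength is $j$, then $N(h)=q^{jd}$. For a function $F$ on $Y$ let $T_{\p,j}F(g)=\sum F(gh)$, summed over the cosets with $\cO^d/h\cO^d\cong(Z/\p)^j$. Put
\[
L_\p(\rho)=\sum_{j=0}^d(-1)^jq^{j(j-1)/2-jd\rho}\,T_{\p,j},\qquad
\zeta_\p(\rho)=\prod_{j=0}^{d-1}(1-q^{j-d\rho})^{-1}.
\]
For $\rho>1-1/d$ define, summing over all the cosets,
\[
\Pi_\p(\rho)F(g)=\zeta_\p(\rho)^{-1}\sum_hN(h)^{-\rho}F(gh).
\]
By \eqref{hey} this is an averaging operator. Tamagawa's identity in the Hecke algebra \cite[Theorem 3.21]{Shi}, which is M\"obius inversion for sublattices, says that
\begin{equation}\label{tam}
\Pi_\p(\rho)\,\zeta_\p(\rho)L_\p(\rho)=1 .
\end{equation}
The spherical Hecke operators at the primes in $\cQ$ form a commutative $*$-algebra. So the functions on $Y$ have an orthonormal basis of joint eigenfunctions.

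Write $\Pi_\p(\rho)=\sum_jw_j\Theta_{\p,j}$, where $\Theta_{\p,j}$ is the average over the sublattices of colength $j$. Then $\sum w_j=1$ and
\[
w_0=\zeta_\p(\rho)^{-1},\qquad w_1=w_0(1+q+\dots+q^{d-1})q^{-d\rho}.
\]
For fixed $\rho\in(1-1/d,1]$ there is thus $c>0$ such that
\begin{equation}\label{w}
w_0\ge c,\qquad w_1\ge c/q\qquad\text{for all }\p\in\cQ .
\end{equation}

\begin{theorem}\label{hecke}
Let $\psi$ be a joint eigenfunction on $Y$, and let $\lambda_\p$ be its eigenvalue for $\Theta_{\p,1}$. If $\psi$ is not right $G_i$-invariant, then
\[
\sum_{\p\in\cQ}(1-\Rea\lambda_\p)/q_\p=\infty .
\]
\end{theorem}

The proof is in the appendix. For the rest of this section $s\le1$. We let $\rho$ be the unique number in $(1-1/d,1]$ for which $d(\rho-s)$ is a non-negative integer.

\begin{lemma}\label{pos}
Let $\nu$ be $\Gamma$-conformal. Then $F(g)=N(g)^s\nu(gC)$ is a function on $Y$. For every finite $S\subset\cQ$ the function $F_S=\prod_{\p\in S}\zeta_\p(\rho)L_\p(\rho)F$ is non-negative.
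\end{lemma}

\begin{proof}
The invariance under $\Gamma$ and $U$ is clear. For $x=a^\sharp\in C$ let $k_\p(x)$ be the corank of the reduction of $a_\p$ modulo $\p$. The point $x$ lies in $hC$ if and only if $a_\p\cO^d\subset h\cO^d$. So the number of $h$ occurring in $T_{\p,j}$ with $x\in hC$ is the Gaussian binomial coefficient $\binom{k_\p(x)}{j}_q$. The $q$-binomial theorem gives
\begin{equation}\label{ie}
\prod_{\p\in S}L_\p(\rho)F(g)=N(g)^s\int_{gC}\ \prod_{\p\in S}\ \prod_{l=0}^{k_\p(g^{-1}x)-1}\bigl(1-q_\p^{\,l-d(\rho-s)}\bigr)\,d\nu(x).
\end{equation}
In the inner product the factors with $l<d(\rho-s)$ are positive, and the factor with $l=d(\rho-s)$ is zero. So the integrand is non-negative.
\end{proof}

\begin{proposition}\label{auto}
For $s\le1$ every $\Gamma$-conformal measure is $G$-conformal.
\end{proposition}

\begin{proof}
By \eqref{tam} we have $F=\prod_{\p\in S}\Pi_\p(\rho)F_S$, and in particular $\int F_S=\int F$. Let $\psi$ be a joint eigenfunction, with eigenvalue $\pi_\p$ for $\Pi_\p(\rho)$. From \eqref{w} we get
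\[
|\pi_\p|\le1-\frac{2c}q+\frac cq|1+\lambda_\p|\le1-\frac c{2q}(1-\Rea\lambda_\p).
\]
Since $F_S\ge0$,
\[
|\langle F,\psi\rangle|=\prod_{\p\in S}|\pi_\p|\;|\langle F_S,\psi\rangle|\le\prod_{\p\in S}|\pi_\p|\;\|\psi\|_\infty\int F .
\]
By Theorem \ref{hecke} the right hand side tends to $0$ as $S$ exhausts $\cQ$, unless $\psi$ is $G_i$-invariant. Hence $F$ is right $G_i$-invariant. As $i$ is arbitrary, $F$ is constant. Thus $\nu(gC)=N(g)^{-s}\nu(C)$ for all $g\in G$ and all compact open $C$.
\end{proof}

\begin{lemma}\label{free}
If $\beta\le2$ and $\mu$ satisfies \eqref{scal}, then almost every point has trivial stabilizer in $\cG$.
\end{lemma}

\begin{proof}
By Propositions \ref{Gconf} and \ref{auto} we may assume that $\nu$ is a product measure. Let $(b,g)\ne(0,1)$. Choose $i$ such that $(b,g-1)$ has a non-zero component in $A_i^2$. For almost all good $\p$ belonging to $A_i$, the pair $(b,g-1)$ is integral and non-zero modulo $\p$. Fix such a prime.

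If $(b,g)$ fixes $\omega(r,a)\in\Omega$, then $a^\sharp y\subset\hR$ for $y=b+(g-1)r$. Any row vector annihilating $a_\p$ modulo $\p$ then annihilates $y_\p$ modulo $\p$. So the column space of $y_\p$ modulo $\p$ lies in the column space $\ell$ of $a_\p$ modulo $\p$. We bound from below the probability that this fails.

Formula \eqref{ie} holds for any real value of the parameter. With $C=X$, $F=1$ and $s$ in place of $\rho$, it shows that $\ell$ is the whole space with probability $\prod_{j<d}(1-q^{j-ds})$. By \eqref{star} this is either $0$ or at most $1-1/q$. Given its dimension, $\ell$ is uniformly distributed, because $\nu$ is $R_\p^*$-invariant. It is independent of $y_\p$, which is non-zero modulo $\p$ with probability at least $1/2$. A given non-zero vector lies in a uniformly random proper subspace with probability at most $1/2$.

So the inclusion fails with probability at least $1/(4q)$. These events are independent for different $\p$, and $\sum1/q_\p=\infty$. Hence the fixed point set of $(b,g)$ is null.
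\end{proof}

\begin{lemma}\label{maharam}
Let $\nu$ be an extremal $\Gamma$-conformal measure. Then the action $\gamma(x,t)=(\gamma x,t+\log N(\gamma))$ of $\Gamma$ on $(\tX\times\Rz,\nu\times dt)$ is ergodic.
\end{lemma}

\begin{proof}
Let $f$ be invariant, $0\le f\le1$. After convolving in $t$ we may assume that $f$ is Lipschitz in $t$, uniformly in $x$. Since $\nu$ is ergodic, it suffices to show that $f$ does not depend on $t$. For this it is enough that, for each $C$, the function
\[
F(g,t)=N(g)^s\int_{gC}f(x,t+\log N(g))\,d\nu(x)
\]
on $Y\times\Rz$ does not depend on $t$.

Let the Hecke operators act with $F(gh,t-\log N(h))$ in place of $F(gh)$. Then \eqref{tam} still holds, and so does \eqref{ie} with $f(x,t+\log N(g))$ inserted in the integral. Thus $F_S(g,\cdot)$ is an integral of translates of the functions $f(x,\cdot)$ against a positive measure. Taking $f=1$ and using Proposition \ref{auto}, we see that its total mass is $\nu(C)$. So the $F_S$ are bounded and Lipschitz in $t$, uniformly in $S$.

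Fix a joint eigenfunction $\psi$ and put $\xi(t)=\langle F(\cdot,t),\psi\rangle$. Define $\xi_S$ similarly from $F_S$. Then $\xi$ is the convolution of $\xi_S$ with the complex measures
\[
\kappa_\p=w_0\delta_0+w_1\lambda_\p\delta_{d\log q}+\sum_{j\ge2}w_j\lambda_{\p,j}\delta_{jd\log q},\qquad\p\in S,
\]
where $\lambda_{\p,j}$ is the eigenvalue of $\Theta_{\p,j}$. By \eqref{w}, $\|\kappa_\p\|\le1-c(1-|\lambda_\p|)/q$. Hence $\xi=0$ unless
\begin{equation}\label{conv}
\sum_{\p\in\cQ}(1-|\lambda_\p|)/q_\p<\infty ,
\end{equation}
which we now assume. Choose $y_0\in Y$ where $|\psi|$ is maximal. Each $\lambda_\p$ is in the convex hull of the finitely many numbers $\psi(y)/\psi(y_0)$. Let $\Phi$ be the set of those of modulus one. Then $\lambda_\p$ is close to $\Phi$ whenever $|\lambda_\p|$ is close to $1$.

Let $\tau>\varepsilon>0$. There are disjoint pairs $(\p_j,\p_j')$ in $\cQ$ with
\[
|d\log(q_j'/q_j)-\tau|<\varepsilon,\qquad\sum1/q_j=\infty .
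\]
To see this, write $\tau=dl\eta$ with $l\in\mathbb N$ and $d\eta<\varepsilon$. For large $n\in2l\mathbb N$, the prime ideal theorem allows us to match each prime with $\log q\in(n\eta,(n+1)\eta]$ to one in the interval shifted by $l\eta$. The reciprocals of the norms in the first interval add up to at least a constant times $1/n$.

By \eqref{conv} and the pigeonhole principle we may also assume that all $\lambda_{\p_j}$ are within $\varepsilon$ of one $\alpha\in\Phi$, and all $\lambda_{\p'_j}$ within $\varepsilon$ of one $\alpha'\in\Phi$. Put $\chi=\alpha'/\alpha$. By \eqref{w},
\[
\kappa_{\p_j}*\kappa_{\p_j'}=\theta_jb_j+(1-\theta_j)r_j,\qquad
b_j=\tfrac12\bigl(\lambda_{\p_j}\delta_{d\log q_j}+\lambda_{\p'_j}\delta_{d\log q'_j}\bigr),
\]
where $\theta_j=c^2/q_j'$ and $\|r_j\|\le1$.

Fix $k$, expand the product of the first $n$ of these measures, and let $n\to\infty$. Since $\sum\theta_j=\infty$, the terms with fewer than $k$ factors $b_j$ have total weight tending to $0$. So $\xi$ is a uniform limit of convex combinations of functions $b_{j_1}*\dots*b_{j_k}*\xi'$, with the $\xi'$ uniformly bounded and uniformly Lipschitz. On such functions $b_j$ agrees, up to $O(\varepsilon)$, with $\frac12(\delta_0+\chi\delta_\tau)$ followed by a translation and multiplication by $\alpha$. Also
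\[
\bigl\|(\delta_0-\chi\delta_\tau)*2^{-k}(\delta_0+\chi\delta_\tau)^{*k}\bigr\|=2^{-k}\sum_l\Bigl|\binom kl-\binom k{l-1}\Bigr|=O(k^{-1/2}).
\]
It follows that $\|\xi-\chi\,\xi(\cdot-\tau)\|_\infty=O(k^{-1/2}+k\varepsilon)$.

Take $\varepsilon=k^{-2}$ and let $k\to\infty$. We obtain $\xi(t)=\chi(\tau)\xi(t-\tau)$ for some $\chi(\tau)$ in the finite set $\Phi\Phi^{-1}$. If $\xi\neq0$, then $\tau\mapsto\chi(\tau)$ is a homomorphism with finite image, hence trivial. So $\xi$ is constant for every $\psi$, as required.
\end{proof}

\begin{theorem}\label{high}
Let $R$ be an order in a semisimple $\Qz$-algebra, let $M$ be as in section \ref{sT}, and let $\beta\le2$.
\begin{itemize}
\item[(a)] There is a $\beta$-KMS state on $\T$ if and only if \eqref{star} holds.
\item[(b)] In that case the simplex of $\beta$-KMS states has exactly $n(\beta)$ extreme points. They factor through $\mathcal E$ and have type $\mathrm{III}_1$.
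\item[(c)] We have $n(\beta)=1$ if $R$ is maximal, if $\beta=1$, or if $\beta>2-1/\max_id_i$. In particular, for commutative $R$ there is exactly one $\beta$-KMS state for each $\beta\in[1,2]$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{free} the KMS-states are exactly the states $\mu\circ\mathcal E$ with $\mu$ as in \eqref{scal}. Lemma \ref{munu} and Propositions \ref{auto} and \ref{Gconf} then give (a) and the count in (b).

For extremal $\nu$, extend $\mu$ to $\tO$ as the image of $dr\times\nu$. The von Neumann algebra of the state is a corner of $L^\infty(\tO,\mu)\rtimes\cG$. For an essentially free action, this crossed product is a factor of type III$_1$ if and only if the skew product on $\tO\times\Rz$ by the Radon--Nikodym cocycle is ergodic \cite[Chapter XIII]{Tak}. Lift an invariant function to $\bA\times\tX\times\Rz$. It does not depend on the first variable, since $B$ is dense in $\bA$. As $\beta\ne0$, it is constant by Lemma \ref{maharam}.

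The case of maximal $R$ in (c) was noted after Definition \ref{count}. In the other two cases the only left ideal to be considered is $0$, respectively $A_\p$.
\end{proof}

\begin{remark}
Let $M=R^\times$.

(1) For $R=M_d(\Zz)$ the possible $\beta\le2$ are $1+k/d$ with $0\le k<d$, together with the interval $(2-1/d,2]$. Each carries exactly one state.

(2) Let $A$ be the division algebra of degree $6$ over $\Qz$ with local invariants $\frac12,\frac12,\frac13,\frac23$ at four primes. Then $m_v$ takes the values $2,3,6$, and the possible $\beta$ form the set $\{1,\frac53\}\cup[\frac{11}6,\infty)$.

(3) Let $R\subset M_2(\Zz)$ consist of the matrices with lower left entry divisible by $n$. Let $\beta=3/2$, and let $p^e$ be the exact power of $p$ in $n$. Up to isomorphism, the $R_p$-lattices in $\Qz_p^2$ are the $\Zz_p\oplus p^j\Zz_p$ with $0\le j\le e$. The $j$-th one is $R_p\cap\fa$ for the ideal $\fa$ of matrices whose rows are proportional to $(p^{e-j},1)$. So $n(3/2)$ is the number of divisors of $n$.

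(4) If $R^*$ is not amenable, the factors in Theorem \ref{high} are not injective. Indeed, their centralizers contain the group von Neumann algebra of $R^*$, which is therefore the range of an expectation.
\end{remark}

\section{KMS-states for $\beta>2$}

Let $\mathrm{Cl}=\Gamma\backslash G/\hR^*$, a finite set. For $a\in G\cap\hR$, the set $J=R\cap a\hR$ is a locally principal right ideal of index $N(J)=N(a)$. Thus $\mathrm{Cl}$ is the set of locally principal right ideals prime to $\m$, modulo left multiplication by $\Gamma$. For each class $\mathfrak c$ choose an ideal $J_{\mathfrak c}=R\cap a_{\mathfrak c}\hR$ in it, and put
\[
\Gamma_{\mathfrak c}=\{g\in\Gamma\mid gJ_{\mathfrak c}=J_{\mathfrak c}\},\qquad
\zeta_{\mathfrak c}(s)=\sum_{J\in\mathfrak c}N(J)^{-s}.
\]
By Proposition \ref{model} and Lemma \ref{dense}, the points of $\Omega$ over $\mathfrak c$ form one orbit $\Omega_{\mathfrak c}=\bigsqcup_{J\in\mathfrak c}R/J$. The stabilizer of $\omega(0,a_{\mathfrak c})$ is $J_{\mathfrak c}\rtimes\Gamma_{\mathfrak c}$, and it lies in $\ker N$. For $w\in R/J$ write $N(w)=N(J)$. For $f\in C_c(\cG|_\Omega)$ let $f_w$ be the restriction of $f$ to the stabilizer of $w$, conjugated into the group algebra of $J_{\mathfrak c}\rtimes\Gamma_{\mathfrak c}$.

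\begin{theorem}\label{low}
Let $\beta>2$. The formula
\[
\varphi_\tau(f)=\sum_{\mathfrak c}\frac1{\zeta_{\mathfrak c}(\beta-1)}\sum_{w\in\Omega_{\mathfrak c}}N(w)^{-\beta}\,\tau(f_w)
\]
defines an affine homeomorphism $\tau\mapsto\varphi_\tau$ from the tracial states of $\bigoplus_{\mathfrak c\in\mathrm{Cl}}C_r^*(J_{\mathfrak c}\rtimes\Gamma_{\mathfrak c})$ onto the $\beta$-KMS states of $\T$.
\end{theorem}

\begin{proof}
Let $\nu$ be $\Gamma$-conformal and put $\bar\nu(E)=\int N(g)^s\nu(gE)\,dg$. For $E=X$ the integrand is positive and takes finitely many values. By invariance of the integral, $\bar\nu$ is a multiple of a $G$-conformal measure. By Proposition \ref{Gconf} it vanishes on the complement of $G/\hR^*$. This complement is $G$-invariant, so $\nu$ vanishes on it too.

Hence the measures satisfying \eqref{scal} are the convex combinations of the measures $\zeta_{\mathfrak c}(\beta-1)^{-1}N(w)^{-\beta}$ on the orbits $\Omega_{\mathfrak c}$. By Neshveyev's theorem, the formula gives a bijection between the traces on the sum of the full group C*-algebras and the KMS-states of the full groupoid algebra.

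If $\tau$ factors through the reduced group C*-algebras, then each $f\mapsto\tau(f_w)$ is a positive functional on $\T$ by Lemma \ref{finite}. So $\varphi_\tau$ is a state of $\T$. Conversely, suppose that $\varphi_\tau$ is a state of $\T$. Let $e_n$ be the characteristic functions of compact open sets decreasing to $\{w\}$. Then $\lim\varphi_\tau(e_n\cdot e_n)$ is a positive functional on $\T$ carried by $w$, and it is a positive multiple of $f\mapsto\tau(f_w)$. By Lemma \ref{finite}, $\tau$ factors through the reduced algebras.

Finally, the map is continuous because the series converges uniformly in $\tau$, and both simplices are compact.
\end{proof}

\section{Ground states}\label{sgs}

Choose now each $J_{\mathfrak c}$ of minimal norm in its class, and let $k_{\mathfrak c}$ be the number of ideals of that norm in $\mathfrak c$.

\begin{theorem}
The ground states of $\T$ correspond affinely and bijectively to the states of $\bigoplus_{\mathfrak c}M_{k_{\mathfrak c}N(J_{\mathfrak c})}\bigl(C_r^*(J_{\mathfrak c}\rtimes\Gamma_{\mathfrak c})\bigr)$.
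\end{theorem}

\begin{proof}
A state is a ground state if and only if it vanishes on $y^*y$ for every $y\in C_c(\cG|_\Omega)$ supported on a single $(b,g)$ with $N(g)<1$. As in \cite{LLN2}, this means that its measure is carried by
\[
W=\{w\in\Omega\mid N(g)\ge1\text{ whenever }(b,g)w\in\Omega\}.
\]
Since $B+\hR=\bA$, the point $\omega(r,a)\in\Omega$ is in $W$ exactly when $N(\gamma)\ge1$ for all $\gamma\in\Gamma$ with $\gamma a\in\hR$.

Suppose $a\notin G$. Then there are $g\in G$ of arbitrarily large norm with $g^{-1}a\in\hR$. Indeed, if some $a_\p$ is not invertible, take an idempotent $e\neq0$ in $A_\p$ with $ea_\p=0$, and put $g=1-e+p^ke$, where $p$ is the rational prime under $\p$. Otherwise infinitely many $a_\p$ lie outside $R_\p^*$, and we let $g$ agree with $a$ on a large finite set of primes and be $1$ elsewhere.

Write $g=\gamma^{-1}a_{\mathfrak c}u$ with $\gamma\in\Gamma$ and $u\in\hR^*$. Then $\gamma a\in\hR$, and $N(\gamma)=N(a_{\mathfrak c})/N(g)<1$ for $N(g)$ large. So $\omega(r,a)\notin W$.

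Thus $W$ is the disjoint union of the sets $R/J$, with $J$ of minimal norm in its class. It is finite, and Lemma \ref{finite} applies.
\end{proof}

\section{Rings with nilpotent elements}\label{snil}

\begin{proposition}
Let $R$ be a commutative ring as in section \ref{sT} that is not reduced. For every $\beta\ge2$ there are uncountably many $\beta$-KMS states on $\T$ whose measures are mutually singular and give measure zero to the points over $G/\hR^*$.
\end{proposition}

\begin{proof}
Write $A=A_1\times A'$, with $A_1$ local of length $l\ge2$ and with residue field $K$. Choose a minimal ideal of $A_1$ and identify it with $K$. Let $\fa=K\times A'$, an ideal of $A$. For an element $x$ of a local completion of $K$, $A'$ or $A$, let $|x|$ be the factor by which it scales Haar measure on that algebra.

For each $\p\in\cP$ consider the measures
\[
|x|^{s-1}dx\ \text{ on }A_\p,\qquad|x|^{ls-1}|x'|^{s-1}dx\,dx'\ \text{ on }\fa_\p .
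\]
They are locally finite because $s\ge1$, and $g\in A_\p^*$ scales both by $N(g)^{-s}$. Normalize them on $R_\p$ and choose one of the two for each $\p$. The image of the product measure in $\tX$ is $G$-conformal. By Lemma \ref{munu} it gives a KMS-state $\mu\circ\mathcal E$.

For infinitely many $\p$ we have $\fa_\p\ne A_\p$. At such a prime the annihilator of $a_\p$ is almost surely zero for the first measure, and non-zero for the second. This annihilator is determined by $a^\sharp$. So different choices at these primes give mutually singular measures. If the second measure is chosen at one of them, then $G/\hR^*$ is null.
\end{proof}

Together with Theorem \ref{high}, this shows that a commutative $R$ has a unique $2$-KMS state if and only if it is reduced.

\appendix
\section{Asymptotics for products of Hecke operators}

\begin{proof}[Proof of Theorem \ref{hecke}]
For finite $S\subset\cQ$ and $\rho>1$ put
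\[
\zeta^S(\rho)=\prod_{\p\in\cQ\setminus S}\zeta_\p(\rho),\qquad
\Pi^S(\rho)=\prod_{\p\in\cQ\setminus S}\Pi_\p(\rho),\qquad
p_S=\prod_{\p\in S}\zeta_\p(1)^{-1}.
\]
Then $\Pi^S(\rho)\psi(g)=\zeta^S(\rho)^{-1}\sum N(h)^{-\rho}\psi(gh)$. The sum is over the cosets $hU_i$ with $h\in G_i$ integral and supported on $\cQ\setminus S$. Since the Dedekind $\zeta$-function of $K_i$ has a simple pole at $1$,
\begin{equation}\label{pole}
\lim_{\rho\downarrow1}(\rho-1)\zeta^S(\rho)=c_1p_S .
\end{equation}
Here and below the $c_j$ are positive and independent of $S$.

Fix $g\in G$ and $g'\in gG_i$. We claim that the cosets with $gh\in\Gamma g'U$ have total weight at least $c_2$ in $\Pi^S(\rho)$, for all $\rho>1$ sufficiently close to $1$ (how close may depend on $S$).

Let $\mathcal V_S$ be the compact open subset of the $i$-th factor of $\bA$ that agrees with $U_i$ at the primes in $S_0\cup S$ and equals $R_\p$ at each $\p\in\cQ\setminus S$. Since $R_\p^*$ has measure $\zeta_\p(1)^{-1}$ in $R_\p$, the Haar measure of $\mathcal V_S$ is a constant times $p_S$. Let $\Lambda_S$ be the set of $\gamma\in A_i$ that lie in $g_i\mathcal V_Sg_i'^{-1}$ and, when completed by $1$ in the other factors, lie in $1+\m R_\p$ for all $\p\supset\m$. It is a finite union of cosets of a lattice in $\Rz\otimes A_i$, with density $c_3p_S$.

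Let $n=\dim_\Qz A_i$. Let $O$ be a small closed ball around $1$ in $\Rz\otimes A_i$, consisting of invertible elements. Then
\[
|\Lambda_S\cap tO|\sim c_4p_St^n\qquad(t\to\infty).
\]
Each $\gamma\in\Lambda_S\cap tO$, completed by $1$, belongs to $\Gamma$. The element $h=g^{-1}\gamma g'$ represents one of the cosets in our sum, and $gh=\gamma g'$. By the product formula $N(\gamma)$ is the absolute value of the determinant of $\gamma$ on $A_i$, so $N(h)\le c_5t^n$.

If $\gamma$ and $\gamma'$ give the same coset, then $\gamma^{-1}\gamma'$ lies in $\Gamma\cap g'U_ig'^{-1}$ and in $O^{-1}O$. The first set is contained in a lattice of $A_i$ and the second is compact. So the multiplicity is bounded independently of $S$ and $t$. For large $T$ there are therefore at least $c_6p_ST$ cosets with $gh\in\Gamma g'U$ and $N(h)\le T$. By partial summation their contribution satisfies
\[
\liminf_{\rho\downarrow1}\,(\rho-1)\sum N(h)^{-\rho}\ge c_6p_S .
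\]
Dividing by \eqref{pole} proves the claim.

Suppose that $\psi$ is not constant on some coset of $G_i$. Choose $g$ in this coset where $|\psi|$ is maximal, and $g'$ in it with $\psi(g')\ne\psi(g)$. Then $\Pi^S(\rho)\psi(g)$ is a convex combination of numbers in the disc of radius $|\psi(g)|$. For $\rho$ near $1$, the two values $\psi(g)$ and $\psi(g')$ each have weight bounded below independently of $S$. Let $\pi_\p(\rho)$ be the eigenvalue of $\Pi_\p(\rho)$. By strict convexity of the disc there is $c_7>0$ such that, for every $S$,
\begin{equation}\label{gap}
\limsup_{\rho\downarrow1}\prod_{\p\in\cQ\setminus S}|\pi_\p(\rho)|\le1-c_7 .
\end{equation}

On the other hand, uniformly for $\rho\ge1$, we have $w_1\le2/q$ and $1-w_0-w_1=O(q^{-2})$. Hence
\[
|\pi_\p(\rho)|\ge\Rea\pi_\p(\rho)\ge1-\frac{2(1-\Rea\lambda_\p)}q-O(q^{-2}).
\]
If $\sum(1-\Rea\lambda_\p)/q_\p$ were finite, the product in \eqref{gap} would tend to $1$ as $S$ exhausts $\cQ$, uniformly in $\rho$. This contradicts \eqref{gap}.
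\end{proof}

\section{List of notations}

The groups $\Gamma$, $B$, $G$, $\cG$, the monoid $M$ and the rings $\hR$, $\bA$ are introduced at the start of section \ref{sT}. The spaces $\Omega$, $\tO$, $X$, $\tX$ and the symbol $a^\sharp$ appear next to Proposition \ref{model}. Conformal measures and $s=\beta-1$ are defined before Lemma \ref{munu}, and $n(\beta)$ in Definition \ref{count}. The sets $Y$, $\cQ$ and the operators $L_\p$, $\Pi_\p$, $\Theta_{\p,j}$ precede Theorem \ref{hecke}.

\begin{thebibliography}{99}
\bibitem{Bor} A. Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES 16 (1963).
\bibitem{Bru} C. Bruce, \emph{Phase transitions on C*-algebras from actions of congruence monoids on rings of algebraic integers}, arXiv:1902.03521.
\bibitem{BL} C. Bruce, X. Li, \emph{Algebraic actions II. Groupoid rigidity}, arXiv:2301.04459.
\bibitem{CN} J. Christensen, S. Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, Int. Math. Res. Not. (2022).
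\bibitem{CDL} J. Cuntz, C. Deninger, M. Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, arXiv:1105.5352.
\bibitem{LLN} M. Laca, N. Larsen, S. Neshveyev, \emph{Phase transition in the Connes--Marcolli $GL_2$-system}, arXiv:math/0609315.
\bibitem{LLN2} M. Laca, N. Larsen, S. Neshveyev, \emph{Ground states of groupoid C*-algebras, phase transitions and arithmetic subalgebras for Hecke algebras}, J. Geom. Phys. 136 (2019).
\bibitem{LN} M. Laca, S. Neshveyev, \emph{Type $III_1$ equilibrium states of the Toeplitz algebra of the affine semigroup over the natural numbers}, arXiv:1010.0599.
\bibitem{LNY} M. Laca, S. Neshveyev, M. Yamashita, \emph{Crystallization of C*-algebras}, arXiv:2402.08665.
\bibitem{LR} M. Laca, I. Raeburn, \emph{Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers}, arXiv:0907.3760.
\bibitem{LS} M. Laca, C. Sehnem, \emph{Toeplitz algebras of semigroups}, arXiv:2101.06822.
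\bibitem{LW} M. Laca, J. Warren, \emph{Phase transitions on C*-algebras arising from number fields and the generalized Furstenberg conjecture}, arXiv:1801.07802.
\bibitem{Li} X. Li, \emph{Semigroup C*-algebras of $ax+b$-semigroups}, arXiv:1306.5553.
\bibitem{NesvN} S. Neshveyev, \emph{Von Neumann algebras arising from Bost--Connes type systems}, arXiv:0907.1456.
\bibitem{Nes} S. Neshveyev, \emph{KMS states on the C*-algebras of non-principal groupoids}, arXiv:1106.5912.
\bibitem{NS} S. Neshveyev, N. Stammeier, \emph{The groupoid approach to equilibrium states on right LCM semigroup C*-algebras}, J. Lond. Math. Soc. (2022).
\bibitem{Rei} I. Reiner, \emph{Maximal Orders}, Academic Press, 1975.
\bibitem{She} Y. Shen, \emph{The $GL_n$-Connes--Marcolli systems}, arXiv:1609.08727.
\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.
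\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras III}, Springer, 2003.
\end{thebibliography}
\end{document}
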